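\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cn}{\mathbb C}
\newcommand{\rn}{\mathbb R}
\newcommand{\hn}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\gc}{\underline{\mathfrak g}^{\mathbb C}}
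\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{A short construction of twistor lifts for nilconformal harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Svensson and Wood: for harmonic maps from a Riemann surface to a classical compact simply connected inner symmetric space, nilconformality is equivalent to the existence, up to sign, of a $J_2$-holomorphic twistor lift. We obtain the lift by moving a holomorphic bundle of Borel subalgebras by the exponential of the derivative of the map and passing to the limit. The argument has no division into cases, and it also covers all the exceptional inner symmetric spaces.
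\end{abstract}

\maketitle

\section{Introduction}

A map between Riemannian manifolds is \emph{harmonic} if it is a critical point of the energy. When the domain is a Riemann surface, this second-order condition can often be traded for a first-order one by means of a \emph{twistor fibration}, that is, a fibration of the target by an almost complex manifold whose holomorphic curves have harmonic projections. F.~E.\ Burstall and J.~H.\ Rawnsley \cite{BR} constructed such fibrations, the \emph{canonical fibrations}, over every inner symmetric space of compact type. Their total spaces are flag manifolds carrying an almost complex structure $J_2$, and every harmonic $2$-sphere is the projection of a $J_2$-holomorphic curve, called a \emph{twistor lift}. On other surfaces there is an obstruction: a map with a twistor lift must be \emph{nilconformal}, meaning that its $(1,0)$-derivative is nilpotent.

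That this is the only obstruction was proved by Burstall \cite{Bu} for complex Grassmannians, and by M.~Svensson and J.~C.\ Wood for all the classical spaces \cite{SW} and later for $G_2/\SO(4)$ \cite{SW2}. N.~Correia, R.~Pacheco and Svensson \cite{CPS} dealt with the Cayley plane by using the classification of nilpotent orbits, and left the other exceptional spaces for future work. We treat all these spaces by one argument.

\begin{theorem}\label{th:main}
Let $N$ be any compact simply connected inner symmetric space, and $M$ any Riemann surface. A harmonic map $\varphi:M\to N$ has a $J_2$-holomorphic lift to some flag manifold fibring canonically over $N$ if and only if it is nilconformal.
\end{theorem}

The irreducible classical spaces are (i) $G_k(\cn^n)$, (ii) the oriented Grassmannians $\wt G_k(\rn^n)$ with $k(n-k)$ even, (iii) $\SO(2m)/\U(m)$, (iv) $G_k(\hn^m)$ and (v) $\Sp(m)/\U(m)$. In \cite{SW}, their points are viewed as subspaces of a Hermitian space, $-\varphi$ denotes $\varphi^{\perp}$, and twistor lifts are moving flags of subspaces. Written in that language (see \S\ref{sec:classical}), Theorem \ref{th:main} gives the main theorem of that paper.

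\begin{corollary}[{\cite[Theorem 1.1]{SW}}]\label{co:SW}
A harmonic map $\varphi$ from a Riemann surface to a classical compact simply connected inner symmetric space is nilconformal if and only if one of $\varphi$, $-\varphi$ has a twistor lift in the sense of \cite{SW}.
\end{corollary}

The idea of the proof is as follows. Write $A^{\varphi}_z$ for the derivative of $\varphi$ and $\theta_{\varphi}$ for the Cartan involution along $\varphi$. To get a twistor lift, it is enough to find a holomorphic bundle of Borel subalgebras which is preserved by $\theta_{\varphi}$ and contains $A^{\varphi}_z$ (Proposition \ref{pr:lift}). Bundles $\fb$ with the first property exist for every smooth map (Lemma \ref{le:exist}). Given one, we form
\[
\fb'=\lim_{t\to\infty}\exp(t\ad A^{\varphi}_z)\,\fb .
\]
Since $A^{\varphi}_z$ is nilpotent, the curve on the right is rational in $t$, so it has the same limit at $+\infty$ and $-\infty$. The involution only replaces $t$ by $-t$, so it preserves $\fb'$. The flow also preserves $\fb'$, and so $\fb'$ contains $A^{\varphi}_z$ (Proposition \ref{pr:limit}).

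This one step replaces the filtrations of \cite[\S 3.2]{SW}, the operations which rearrange their legs, the inductive constructions of isotropic subbundles in \cite[\S\S 6.3--6.4]{SW}, and their symplectic analogues. Apart from basic Lie theory, we use two classical facts about bundles over surfaces, stated in \S\ref{subsec:bundles}; neither involves harmonicity or nilpotency. As far as we know, Theorem \ref{th:main} is new for $F_4/\Sp(3)\Sp(1)$ and for the inner symmetric spaces of $E_6$, $E_7$ and $E_8$. We do not recover the explicit formulae of \cite{SW}, nor the results of \cite{SW2,CPS} on which flag manifold receives the lift.

Several ingredients are borrowed. The material of \S\ref{sec:twistor}, namely the description of $J_2$-holomorphic maps by bundles of subalgebras and the passage to a canonical element, is adapted from \cite{BR}; we include the proofs. Taking the limit of an orbit is the usual way of finding a fixed point of the additive group on a projective variety, as in Borel's fixed point theorem. At a single point, the existence of a stable Borel subalgebra containing $A^{\varphi}_z$ is well known from the work of Kostant and Rallis \cite{KR}. For compact $M$ and without the involution, the analogue of Proposition \ref{pr:limit} was obtained by Ginzburg \cite[proof of Lemma 7]{Gi} from the Jacobson--Morozov theorem. Our observation is that the limit respects the involution and the holomorphic structure at the same time.

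\section{Preliminaries}\label{sec:prelims}

\subsection{Inner symmetric spaces and Borel subalgebras}\label{subsec:symm}
Let $G$ be a compact connected semisimple Lie group with Lie algebra $\g$, let $s\in G$ have central square, and let $K$ be the identity component of the centralizer of $s$. Set $N=G/K$, with base point $o=eK$. Every compact simply connected inner symmetric space has this form. Let $\fk$ and $\fp$ be the $(+1)$- and $(-1)$-eigenspaces of $\theta=\Ad s$ on $\g^{\cn}$. For $x=g\cdot o$, put $s_x=gsg^{-1}$ and $\theta_x=\Ad s_x$; the stabilizer of $x$ is the identity component of the centralizer of $s_x$.

Let $\B$ be the set of Borel subalgebras of $\g^{\cn}$, and $d$ their common dimension. We recall three standard facts (see, for example, \cite{Kn}).
\begin{enumerate}
\item[(B1)] $G$ acts transitively on $\B$, and the stabilizer of $\fb\in\B$ is a maximal torus $T$ with $\ft^{\cn}\subset\fb$. Thus $\B\cong G/T$ is a compact submanifold of the Grassmannian $G_d(\g^{\cn})$.
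\item[(B2)] Each $\fb\in\B$ is its own normalizer in $\g^{\cn}$.
\item[(B3)] The fixed points in $N$ of a maximal torus $T$ of $G$ are isolated. (At a fixed point $x$, the subalgebra $\ft$ lies in the isotropy algebra and is its own centralizer, so $T$ fixes no non-zero vector of $T_xN$.)
\end{enumerate}
If $\theta_x$ preserves $\fb$, then $s_x$ lies in the stabilizer $T$ of $\fb$. So $T$, being connected and commuting with $s_x$, fixes $x$:
\begin{equation}\label{fixed}
\theta_x\fb=\fb\quad\Longrightarrow\quad s_x\in T\ \text{ and }\ T\cdot x=x .
\end{equation}

\subsection{Harmonic maps from surfaces to symmetric spaces}\label{subsec:harmonic}
In what follows, $M$ is a connected Riemann surface, compact or not, and $z$ is a local complex coordinate. For a smooth map $\varphi:M\to N$ we define, as in \cite{Uh,SW},
\[
A^{\varphi}=\tfrac12\,s_{\varphi}^{-1}\dd s_{\varphi}=A^{\varphi}_z\,\dd z+A^{\varphi}_{\zbar}\,\dd\zbar,
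\qquad D^{\varphi}=\dd+\ad A^{\varphi},
\]
so that $D^{\varphi}$ is a connection on the trivial bundle $\gc=M\times\g^{\cn}$. A \emph{framing} of $\varphi$ is a locally defined smooth map $g$ into $G$ with $\varphi=g\cdot o$. Split $\omega=g^{-1}\dd g$ into its components $\omega^{\fk}+\omega^{\fp}$. Differentiating $s_{\varphi}=gsg^{-1}$ gives, for any $\g^{\cn}$-valued function $v$,
\begin{equation}\label{frame}
A^{\varphi}=-\Ad_g\omega^{\fp},\qquad
D^{\varphi}(\Ad_g v)=\Ad_g\bigl(\dd v+[\omega^{\fk},v]\bigr).
\end{equation}
In particular, $\theta_{\varphi}A^{\varphi}=-A^{\varphi}$. The pull-back of $TN$ is the $(-1)$-eigenbundle of $\theta_{\varphi}$ in $M\times\g$; under this identification, $\dd\varphi$ is $-A^{\varphi}$ and the Levi-Civita connection is $D^{\varphi}$ \cite[Chapter 1]{BR}. Hence $\varphi$ is harmonic if and only if $D^{\varphi}_{\zbar}A^{\varphi}_z=0$, that is,
\begin{equation}\label{harmonic}
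\pa_{\zbar}\,\omega^{\fp}_z+[\omega^{\fk}_{\zbar},\omega^{\fp}_z]=0 .
\end{equation}

We always give $\gc$ the holomorphic structure whose $\bar\pa$-operator is $D^{\varphi}_{\zbar}$ (see \S\ref{subsec:bundles}). Since $D^{\varphi}$ acts by derivations of the bracket, \emph{if $\varphi$ is harmonic, then $\ad A^{\varphi}_z$ is a holomorphic endomorphism of\/ $\gc$} on each coordinate domain.

We call $\varphi$ \emph{nilconformal} if $\ad A^{\varphi}_z$ is nilpotent at every point. When $G\subset\U(n)$, semisimplicity of $\g$ makes this equivalent to nilpotency of the matrix $A^{\varphi}_z$, which is the definition used in \cite{SW}.

\subsection{Holomorphic bundles over surfaces}\label{subsec:bundles}
We need two results. The first is the theorem of Koszul and Malgrange \cite{KM}: \emph{a connection on a principal bundle over $M$ with complex structure group makes that bundle holomorphic, in such a way that the $\bar\pa$-operator of each associated vector bundle is the $(0,1)$-part of the induced connection}. The second is the following.

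\begin{theorem}[Grauert; Serre, Steinberg]\label{th:reduction}
Let $R$ be a connected complex reductive group with Borel subgroup $B$. Then every holomorphic principal $R$-bundle $P$ over a Riemann surface has a holomorphic reduction to $B$.
\end{theorem}

On a non-compact surface, $P$ is topologically trivial, and so holomorphically trivial \cite{Gr}. On a compact one, $P$ is algebraic \cite[\S 6.3]{Se} and has a rational section \cite[Theorem 1.9]{St}; the induced section of $P/B$ extends over the whole surface because $R/B$ is projective.

\begin{remark}
For the classical groups, Theorem \ref{th:reduction} just says that a holomorphic vector bundle has a complete flag of holomorphic subbundles, which can be taken equal to its own polar if the bundle is symplectic, or orthogonal and oriented. An input of this kind is also needed in \cite[\S 6.3]{SW}, where an isotropic subbundle is extended to a maximal one.
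\end{remark}

\section{Twistor spaces and lifts}\label{sec:twistor}

\subsection{Twistor spaces of inner symmetric spaces}\label{subsec:spaces}
We recall the construction of \cite{BR}. An element $\xi\in\g$ is \emph{canonical} if it lies in the Lie algebra of a maximal torus and, for some choice of simple roots, each simple root takes the value $0$ or $\ii$ on it. Write $\g_j$ for the $\ii j$-eigenspace of $\ad\xi$ on $\g^{\cn}$. Then $\overline{\g_j}=\g_{-j}$, and $\g_{-1}$, $\g_0$, $\g_1$ generate $\g^{\cn}$.

Suppose that $\xi$ is canonical and $\Ad\exp(\pi\xi)=\theta$, so that $\fk=\sum\g_{2j}$ and $\fp=\sum\g_{2j+1}$. The centralizer $H$ of $\xi$ in $G$ is connected and has complexified Lie algebra $\g_0$, so it lies in $K$. The projection
\[
\pi_{\xi}:F_{\xi}=G/H\longrightarrow G/K=N
\]
is called a \emph{canonical fibration}. The almost complex structure $J_2$ on $F_{\xi}$ is the invariant one whose $(1,0)$-space at the base point is
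\begin{equation}\label{J2}
\sum_{j>0,\ j\text{ odd}}\g_j\ \oplus\sum_{j<0,\ j\text{ even}}\g_j .
\end{equation}

\begin{lemma}\label{le:J2}
Let $\psi:M\to F_{\xi}$ be smooth, written locally as $\psi=gH$, so that $g$ is a framing of $\varphi=\pi_{\xi}\circ\psi$. Then $\psi$ is $J_2$-holomorphic if and only if $\omega^{\fp}_z$ and $\omega^{\fk}_{\zbar}$ take values in $\fq=\sum_{j\geq0}\g_j$. In that case, $\varphi$ is harmonic and nilconformal.
\end{lemma}

\begin{proof}
The derivative $\pa\psi/\pa z$ is represented by $\omega_z$ modulo $\g_0$. So, by \eqref{J2}, $\psi$ is $J_2$-holomorphic if and only if $\omega^{\fp}_z\in\fq$ and $\omega^{\fk}_z\in\overline{\fq}$. Conjugating the second condition gives the first assertion.

If these conditions hold, then $\omega^{\fp}_z$ lies in $\fu=\sum_{j>0}\g_j$, whose elements are $\ad$-nilpotent, so $\varphi$ is nilconformal by \eqref{frame}. The left-hand side of \eqref{harmonic} also lies in $\fu$. It equals its own conjugate, by the $\fp$-part of the Maurer--Cartan equation for $\omega$, and so it vanishes.
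\end{proof}

\subsection{$J_2$-holomorphic lifts from Borel bundles}\label{subsec:borel}

\begin{definition}
A \emph{Borel bundle} for a smooth map $\varphi:M\to N$ is a holomorphic subbundle $\fb$ of $\gc$ whose fibre at each $p\in M$ is a Borel subalgebra preserved by $\theta_{\varphi(p)}$.
\end{definition}

\begin{proposition}\label{pr:lift}
If $\varphi$ has a Borel bundle $\fb$ which contains $A^{\varphi}_z$, then $\varphi$ has a $J_2$-holomorphic lift along a canonical fibration.
\end{proposition}

\begin{proof}
(a) \emph{We find framings which make $\fb$ constant.}
Choose $p_0\in M$ and $g_0\in G$ with $\varphi(p_0)=g_0\cdot o$. Put $\fb_0=\Ad_{g_0}^{-1}\fb(p_0)$, and let $T$ be its stabilizer in $G$. As $\theta$ preserves $\fb_0$, we have $s\in T$. By (B1), there is a smooth map $M\to G/T$, written locally as $gT$, such that $\fb=\Ad_g\fb_0$.

At each point, the involution $\theta_{g^{-1}\varphi}=\Ad_g^{-1}\theta_{\varphi}\Ad_g$ preserves $\fb_0$, so $g^{-1}\varphi$ is fixed by $T$, by \eqref{fixed}. Thus $g^{-1}\varphi$ does not depend on the choice of $g$, and it is a continuous map from $M$ to a set which is discrete by (B3). It is therefore constant, with value $g_0^{-1}\varphi(p_0)=o$. Hence each $g$ is a framing of $\varphi$.

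Now use \eqref{frame}. The condition $A^{\varphi}_z\in\fb$ says that $\omega^{\fp}_z\in\fb_0$. Holomorphicity of $\fb$ gives $[\omega^{\fk}_{\zbar},\fb_0]\subset\fb_0$, so that $\omega^{\fk}_{\zbar}\in\fb_0$ by (B2).

(b) \emph{We choose the flag manifold.}
Take the roots of $\fb_0$ with respect to $T$ as the positive roots. As $s\in T$ and $\theta^2=1$, the involution $\theta$ acts on each root space by a sign. Define a canonical element $\xi\in\ft$ by requiring, for each simple root $\alpha$, that $\alpha(\xi)=0$ if this sign is $+1$, and $\alpha(\xi)=\ii$ if it is $-1$. The elements $\exp(\pi\xi)$ and $s$ of $T$ act in the same way on the simple root spaces, and so $\Ad\exp(\pi\xi)=\theta$. Clearly $T\subset H$ and $\fb_0\subset\fq$. Thus $\psi=gH:M\to F_{\xi}$ is a well-defined lift of $\varphi$, and it is $J_2$-holomorphic by (a) and Lemma \ref{le:J2}.
\end{proof}

\section{Twistor lifts of nilconformal maps}\label{sec:limit}

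We first find a Borel bundle, paying no attention to $A^{\varphi}_z$.

\begin{lemma}\label{le:exist}
Every smooth map $\varphi:M\to N$ has a Borel bundle.
\end{lemma}

\begin{proof}
Choose a maximal torus $T$ containing $s$, and a Borel subalgebra $\fb_0\supset\ft^{\cn}$. Then $\theta\fb_0=\fb_0$ and $T\subset K$. So $\fb_0\cap\fk$ is the Lie algebra of a Borel subgroup $B$ of the connected reductive group $K^{\cn}$, and $B$ preserves $\fb_0$.

The pull-back of $G\to N$ by $\varphi$ is a principal $K$-bundle with connection $\omega^{\fk}$. Extend its structure group to $K^{\cn}$. By \S\ref{subsec:bundles} and \eqref{frame}, we get a holomorphic principal bundle $P$ with $P\times_{K^{\cn}}\g^{\cn}=\gc$ as holomorphic bundles. Let $P_B$ be a reduction of $P$ given by Theorem \ref{th:reduction}. Then $P_B\times_B\fb_0$ is a holomorphic subbundle of $\gc$. Its fibre at $p$ has the form $\Ad_g\Ad_k\fb_0$, with $g\cdot o=\varphi(p)$ and $k\in K^{\cn}$. Since $\Ad_k$ commutes with $\theta$, this Borel subalgebra is preserved by $\theta_{\varphi(p)}$.
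\end{proof}

We now come to the main step. We compute the limit described in the introduction in Pl\"ucker coordinates, where it is the leading coefficient of a polynomial.

\begin{proposition}\label{pr:limit}
Every nilconformal harmonic map $\varphi:M\to N$ has a Borel bundle which contains $A^{\varphi}_z$.
\end{proposition}

\begin{proof}
Take any Borel bundle $\fb$ for $\varphi$, and consider the holomorphic line subbundle $L=\Lambda^d\fb$ of $E=\Lambda^d\gc$. Let $a$ be the endomorphism of $E$ by which $\ad A^{\varphi}_z$ acts as a derivation, and let $\Theta=\Lambda^d\theta_{\varphi}$. Then $a$ is holomorphic because $\varphi$ is harmonic, $a$ is nilpotent because $\varphi$ is nilconformal, and $\Theta a=-a\Theta$ because $\theta_{\varphi}A^{\varphi}_z=-A^{\varphi}_z$.

Let $r\geq0$ be the greatest integer such that $a^r|_L$ is not identically zero. Now $a^r|_L\,(\dd z)^r$ is a globally defined holomorphic $r$-differential with values in $\Hom(L,E)$, so its zeros form a discrete set $S$. Near a point $z_0$ of $S$, it is a power of $z-z_0$ times a differential without zeros. Hence $a^r(L)$ extends from $M\setminus S$ to a holomorphic line subbundle $L'$ of $E$ over $M$ (this is the `filling out of zeros' of \cite[Proposition 2.2]{BW}).

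Let $p\notin S$, and let $\sigma$ span the fibre $L_p$, so that $a^r\sigma$ spans $L'_p$. We make three observations.
\begin{enumerate}
\item[(i)] \emph{$L'_p$ represents a Borel subalgebra.} Indeed, since $a^{r+1}\sigma=0$,
\[
a^r\sigma=r!\,\lim_{t\to\infty}t^{-r}\exp(ta)\,\sigma .
\]
The vector $\exp(ta)\sigma$ represents the Borel subalgebra $\exp(t\ad A^{\varphi}_z)\,\fb(p)$, and the image of $\B$ in the projective space of $\Lambda^d\g^{\cn}$ is closed, by (B1).
\item[(ii)] \emph{$\Theta L'_p=L'_p$.} Indeed, $\Theta\sigma=\pm\sigma$, so $\Theta a^r\sigma=\pm(-1)^ra^r\sigma$.
\item[(iii)] \emph{$aL'_p=0$}, by the choice of $r$.
\end{enumerate}
These are closed conditions, so they hold at the points of $S$ too. By (i), $L'=\Lambda^d\fb'$ for a bundle $\fb'$ of Borel subalgebras, which is holomorphic because the Pl\"ucker map is a holomorphic embedding. By (ii), $\fb'$ is a Borel bundle for $\varphi$. By (iii), $\exp(t\ad A^{\varphi}_z)$ preserves $\fb'$ for all $t$. So $A^{\varphi}_z$ normalizes $\fb'$, and lies in it by (B2).
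\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A map with a $J_2$-holomorphic lift is nilconformal by Lemma \ref{le:J2}. A nilconformal harmonic map has such a lift by Propositions \ref{pr:limit} and \ref{pr:lift}.
\end{proof}

\section{Twistor lifts of maps to the classical spaces}\label{sec:classical}

It remains to write our lifts in the notation of \cite{SW}. Maps to a product can be handled factor by factor, so let $N$ be one of the spaces (i)--(v), not a single point.

Let $C$ be complex conjugation on $\cn^n$ in cases (ii) and (iii), and multiplication by the quaternion $j$ on $\cn^n=\hn^m$ in cases (iv) and (v). Take $G=\SU(n)$ in case (i), and otherwise take its subgroup $\SO(n)$ or $\Sp(m)$ of elements commuting with $C$. Then $G$ is semisimple and acts irreducibly on $\cn^n$. The base point of $N$ determines a subspace $V\subset\cn^n$, with $CV=V$ in cases (ii) and (iv), and $CV=V^{\perp}$ in cases (iii) and (v). For $s$ we take a scalar multiple of $\pi_V-\pi_{V^{\perp}}$ lying in $G$, where $\pi_V$ denotes orthogonal projection; in case (ii), this is possible because $k(n-k)$ is even. The scalar does not affect $A^{\varphi}$. A map $\varphi=g\cdot o$ is regarded as the subbundle $gV$ of $M\times\cn^n$.

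The twistor spaces of \cite[\S\S 3.1, 6.1, 7.1]{SW} consist of the orthogonal decompositions $\psi=(\psi_0,\dots,\psi_t)$ of $\cn^n$ into non-zero subspaces of given dimensions, with projection $\pi_e(\psi)=\sum\psi_{2j}$. In cases (ii)--(v), one also requires $C\psi_j=\psi_{t-j}$, with $t$ even for (ii) and (iv), and odd for (iii) and (v). For a moving flag $\psi$ and $i\neq j$, let $A'_{\psi_i,\psi_j}$ denote $\pi_{\psi_j}\circ\pa_z$ acting on sections of $\psi_i$. Then $J_2$-holomorphicity means that
\begin{equation}\label{SW-J2}
A'_{\psi_i,\psi_j}=0\quad\text{whenever $j-i$ is negative and odd, or positive and even.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{co:SW}]
Suppose that $\psi$ satisfies \eqref{SW-J2} and $\pi_e\circ\psi=\pm\varphi$. By \eqref{frame}, $-A^{\varphi}_z$ is the sum of the $A'_{\psi_i,\psi_j}$ with $j-i$ odd. It is therefore strictly triangular, and so nilpotent.

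Conversely, let $\varphi$ be nilconformal, and let $gH:M\to F_{\xi}$ be a lift given by Theorem \ref{th:main}. Let $c$ be the least real number such that $\ii c$ is an eigenvalue of $\xi$ on $\cn^n$. Write $V_j$ for the $\ii(c+j)$-eigenspace, and let $V_{t+1}$ be the first of $V_1,V_2,\dots$ which is zero. We have $\g_jV_i\subset V_{i+j}$, so $V_0\oplus\dots\oplus V_t$ is invariant under the generating subspaces $\g_{-1}$, $\g_0$, $\g_1$. By irreducibility, it is the whole of $\cn^n$.

As $\exp(\pi\xi)$ and $s$ differ by a central element of $G$, they are proportional, by Schur's lemma. Hence $\sum V_{2j}$ is $V$ or $V^{\perp}$. In cases (ii)--(v), the conjugate-linear map $C$ commutes with $\xi$, so $CV_j=V_{t-j}$. Taking $j=0$ shows that $t$ is even if $CV=V$, and odd if $CV=V^{\perp}$. Thus $\psi=(gV_0,\dots,gV_t)$ is a well-defined map from $M$ to one of the twistor spaces above, and $\pi_e\circ\psi=\pm\varphi$. (In case (ii), $\pi_{\xi}$ is an equivariant lift of $\pm\pi_e$ to the oriented Grassmannian, as in \cite[\S 6.1]{SW}.)

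Finally, $g^{-1}A'_{\psi_i,\psi_j}g$ is the block $V_i\to V_j$ of $\omega_z$, to which only the $\g_{j-i}$-component of $\omega_z$ contributes. So \eqref{SW-J2} follows from \eqref{J2}.
\end{proof}

\begin{example}
For $\varphi:M\to G_k(\cn^n)$, a Borel bundle is a complete flag $(Z_i)$ of subbundles of $M\times\cn^n$, holomorphic for $\pa_{\zbar}+A^{\varphi}_{\zbar}$, such that each line $Z_i\cap Z_{i+1}^{\perp}$ lies in $\varphi$ or in $\varphi^{\perp}$. Away from a discrete set, Proposition \ref{pr:limit} replaces $Z_i$ by $\lim_{t\to\infty}\exp(tA^{\varphi}_z)Z_i$. Proposition \ref{pr:lift} then merges consecutive lines which lie on the same side.

For instance, let $\varphi:M\to\cn P^2$ be weakly conformal and harmonic, but neither holomorphic nor antiholomorphic. Then $(A^{\varphi}_z)^3=0$ and $(A^{\varphi}_z)^2\not\equiv0$, so $A^{\varphi}_z$ preserves only one complete flag of subbundles. Whichever flag we start from, we arrive at the familiar lift $\bigl(G''(\varphi),\varphi,G'(\varphi)\bigr)$ of $\varphi^{\perp}$, where $G'$ and $G''$ are the Gauss transforms of \cite{BW}.
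\end{example}

\begin{thebibliography}{99}

\bibitem{Bu} F.~E. Burstall, \emph{A twistor description of harmonic maps of a $2$-sphere into a Grassmannian}, Math. Ann. \textbf{274} (1986), 61--74.

\bibitem{BR} F.~E. Burstall and J.~H. Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.

\bibitem{BW} F.~E. Burstall and J.~C. Wood, \emph{The construction of harmonic maps into complex Grassmannians}, J. Differential Geom. \textbf{23} (1986), 255--297.

\bibitem{CPS} N. Correia, R. Pacheco and M. Svensson, \emph{Harmonic surfaces in the Cayley plane}, arXiv:1905.08353.

\bibitem{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519; arXiv:alg-geom/9704005.

\bibitem{Gr} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

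\bibitem{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math. 140, Birkh\"auser, 2002.

\bibitem{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. \textbf{9} (1958), 102--109.

\bibitem{Se} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire Claude Chevalley \textbf{3} (1958), expos\'e 1.

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\bibitem{SW} M. Svensson and J.~C. Wood, \emph{New constructions of twistor lifts for harmonic maps}, Manuscripta Math. \textbf{144} (2014), 457--502; arXiv:1106.1832.

\bibitem{SW2} M. Svensson and J.~C. Wood, \emph{Harmonic maps into the exceptional symmetric space $G_2/\SO(4)$}, J. London Math. Soc. \textbf{91} (2015), 291--319.

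\bibitem{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups: classical solutions of the chiral model}, J. Differential Geom. \textbf{30} (1989), 1--50.

\end{thebibliography}

\end{document}
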